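# Hierarchies of WZW models under super Poisson–Lie T-duality and their reduction to free fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eghbali and Rezaei-Aghdam found a hierarchy of Wess–Zumino–Witten (WZW) models related by super Poisson–Lie (PL) T-duality, all of which live on copies of one supergroup, $(C^3+A)$. We give a general construction of doubles whose PL $\sigma$-models are WZW models, usually on non-isomorphic supergroups. It joins every solvable bosonic WZW model to the free model by a finite chain of PL dualities through WZW models. The same holds for every solvable supergroup after adding two free bosons. After adding enough free fields, every bosonic WZW model is joined to free fields times an explicit compact WZW model, which is absent for split and complex groups. We also show that all three non-Abelian WZW models of superdimension $(2|2)$ are self-dual and dual to the free model on Manin supertriples, and we construct an infinite hierarchy of pairwise non-isomorphic models. All results are classical and local.

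**Keywords:** Sigma models, WZW models, String duality, Lie superalgebras

## 1 Introduction

A WZW model can be written down for any Lie superalgebra with a non-degenerate invariant form. The non-semisimple cases include the Nappi–Witten plane wave [6] and the $GL(1|1)$ model. PL T-duality [2,3], extended to supergroups in [4,5], relates $\sigma$-models built from a common double. Since a PL dual of a WZW model need not be a WZW model, it is natural to ask which WZW models the duality connects.

We first recall the related results. Self-dualities of WZW models were found in [8] and studied further in [9,10]. Plane-wave WZW models have long been known to be T-dual to flat space [12], and the non-Abelian duals of four-dimensional flat space were classified in [13]. Sakatani [14] applied PL T-plurality to the Nappi–Witten and $SL(2,\mathbb R)$ models. Combining it with Abelian T-duality, he reached flat space with a linear dilaton from the latter.

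For supergroups, Eghbali and Rezaei-Aghdam [11,1] showed that the dual of the $(C^3+A)$ model is again a WZW model, and that the process can be repeated with a non-isomorphic double. All members of their hierarchy have the same Lie superalgebra. They found no analogue for $GL(1|1)$ or for the bosonic groups they tested, and regarded the example as exceptional.

The aim of this work is to show that hierarchies exist very generally, and that they connect different Lie superalgebras. The main results are Theorem 2, for all solvable superalgebras, and Theorem 3, for all real Lie algebras with an invariant metric. Both follow from one construction, Theorem 1.

Our setting is wider than that of [1] in two respects. First, the subgroups of the double need not be isomorphic to the WZW group, as is already the case for the dual models of [1]. Second, following [3,9], we allow the two maximally isotropic subalgebras to intersect. We say explicitly when they form a Manin supertriple.

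Several ingredients are borrowed. The algebraic induction uses double extensions [16,17], which were applied to the structure of WZW theories in [7]. The auxiliary quotient in Theorem 1 is modelled on dressing cosets [18]. The treatment of simple algebras is inspired by the Wakimoto construction [19].

Section 2 constructs the doubles, and section 3 recalls the duality. Section 4 gives conditions under which the $\sigma$-models are WZW models. The hierarchies are obtained in section 5, and section 6 discusses what remains open. Appendix A checks the simplest case at the level of Lagrangians.

## 2 Doubles generated by an isotropic ideal

### 2.1 Quadratic Lie superalgebras

All algebras are real and finite-dimensional, subspaces are graded, and supergroups are local. Formulas with unspecified elements refer to even elements of the Grassmann envelope, so they carry no signs. Elements that we call even or odd belong to the superalgebra itself.

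A *quadratic* Lie superalgebra $\mathfrak g$ has an even, supersymmetric, non-degenerate invariant form $\langle\,,\rangle$. We write $\bar{\mathfrak g}$ for $\mathfrak g$ with the opposite form. The symbol $\oplus$ denotes an orthogonal sum of ideals, and $\dotplus$ a direct sum of vector spaces. The Abelian algebras $\mathbb R^{1,1}$ and $\mathbb R^{0|2}$ are the even and odd hyperbolic planes.

A subspace $\mathfrak p$ is *isotropic* if $\mathfrak p\subset\mathfrak p^\perp$, *coisotropic* if $\mathfrak p^\perp\subset\mathfrak p$, and *Lagrangian* if it is both. Invariance of the form gives three standard facts.

- The centre of $\mathfrak g$ is $[\mathfrak g,\mathfrak g]^\perp$.
- If $\mathfrak p$ is a coisotropic subalgebra, then $\mathfrak p^\perp$ is an ideal of $\mathfrak p$, and $\mathfrak p/\mathfrak p^\perp$ is quadratic.
- If $\mathfrak p$ is an ideal, then so is $\mathfrak p^\perp$, and $[\mathfrak p,\mathfrak p^\perp]=0$.

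Let a Lie superalgebra $\mathfrak m$ act on a quadratic $\mathfrak e$ by skew derivations $\rho(x)$. Let $b$ be an invariant supersymmetric form on $\mathfrak m$, possibly degenerate. The *double extension* [16] is the quadratic Lie superalgebra $D_b(\mathfrak m;\mathfrak e)=\mathfrak m\dotplus\mathfrak e\dotplus\mathfrak m^*$ with form

$$\langle x+v+\alpha,\;y+w+\beta\rangle=b(x,y)+\langle v,w\rangle+\alpha(y)+\beta(x).$$

Here $\mathfrak m$ is a subalgebra acting by $\rho$ and by the coadjoint action, $\mathfrak m^*$ commutes with $\mathfrak e\dotplus\mathfrak m^*$, and

$$[v,w]=[v,w]_{\mathfrak e}+\langle\rho(\cdot)v,w\rangle .$$

We put $T_b\mathfrak m=D_b(\mathfrak m;0)$ and omit $b$ when it vanishes.

Double extensions are recognized as follows. If $\mathfrak j\subset\mathfrak g$ is an isotropic ideal and $\mathfrak l$ is an isotropic subalgebra with $\mathfrak g=\mathfrak l\dotplus\mathfrak j^\perp$, then

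$$\mathfrak g\cong D(\mathfrak l;\mathfrak j^\perp/\mathfrak j).\tag{2.1}$$

Indeed, $\mathfrak j\cong\mathfrak l^*$, and $\mathfrak e=(\mathfrak l+\mathfrak j)^\perp\cong\mathfrak j^\perp/\mathfrak j$ is stable under $\mathfrak l$. The $\mathfrak j$-component of $[v,w]$ is then fixed by $\langle x,[v,w]\rangle=\langle[x,v],w\rangle$.

### 2.2 The double and its splitting

Let $\mathfrak a$ be quadratic. Suppose that it has an isotropic ideal $\mathfrak i$ and isotropic subalgebras $\mathfrak n_1,\mathfrak n_2$ such that

$$\mathfrak a=\mathfrak n_1\dotplus\mathfrak n_2\dotplus\mathfrak i^\perp.\tag{2.2}$$

In $\mathfrak a\oplus\bar{\mathfrak a}$ consider

$$\mathfrak c=\{(\xi_1,\xi_2):\xi_1-\xi_2\in\mathfrak i^\perp\},\qquad \mathfrak c^\perp=\{(z,z):z\in\mathfrak i\}.$$

The space $\mathfrak c$ is a coisotropic subalgebra. Our double is the quadratic Lie superalgebra

$$\mathfrak d=\mathfrak c/\mathfrak c^\perp .$$

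By (2.2), the isotropic subalgebra $\mathfrak n=\mathfrak n_1\times\mathfrak n_2$ is complementary to $\mathfrak c$. Hence $\mathfrak n^\perp$ is complementary to $\mathfrak c^\perp$. It follows that $\mathfrak c\cap\mathfrak n^\perp$ maps isometrically onto both $\mathfrak d$ and

$$\mathfrak n^\perp/\mathfrak n=\mathfrak n_1^\perp/\mathfrak n_1\times\mathfrak n_2^\perp/\mathfrak n_2 .$$

This gives an orthogonal decomposition $\mathfrak d=\mathfrak d_+\dotplus\mathfrak d_-$, where

$$\mathfrak d_+\cong\mathfrak c\cap(\mathfrak n_1^\perp\times\mathfrak n_2),\qquad \mathfrak d_-\cong\mathfrak c\cap(\mathfrak n_1\times\mathfrak n_2^\perp).\tag{2.3}$$

## 3 Super PL T-duality in brief

Let $\mathfrak d$ be quadratic, with an orthogonal decomposition $\mathfrak d_+\dotplus\mathfrak d_-$. Let $\mathfrak k$ be a Lagrangian subalgebra complementary to both $\mathfrak d_\pm$. These data define a $\sigma$-model near the base point of $K\backslash D$, with a metric and a closed three-form $H$. We use two of its standard properties; see [2,3] and [9, §2], and [4,5] for supergroups.

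**(P1)** At each point the left-invariant vector fields of $\mathfrak d_+$ identify $\mathfrak d_+$ with the tangent space. The metric is the restriction of $\langle\,,\rangle$ to $\mathfrak d_+$, in a normalization of the action that does not depend on $\mathfrak k$.

**(P2)** The local solutions of the model are the projections of the maps $l:\Sigma\to D$ satisfying

$$l^{-1}\partial_\pm l\in\mathfrak d_\pm.\tag{3.1}$$

Two choices $\mathfrak k,\mathfrak k'$ with the same $\mathfrak d_\pm$ give *PL T-dual* models. If $\mathfrak k\cap\mathfrak k'=0$, then $(\mathfrak d,\mathfrak k,\mathfrak k')$ is a Manin supertriple. The two models are then those used in [1], with backgrounds $(E_0^{-1}+\Pi)^{-1}$ and $(E_0+\tilde\Pi)^{-1}$, where $\mathfrak d_+$ is the graph of $E_0$. Our $l$ is the inverse of the one in [1].

Let $W(\mathfrak g)$ be the WZW model of a quadratic $\mathfrak g$. It has the bi-invariant metric, and its equation of motion and local solutions are

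$$\partial_-(f^{-1}\partial_+f)=0,\qquad f=f_2(\sigma^-)^{-1}f_1(\sigma^+).\tag{3.2}$$

The sign of the Wess–Zumino term is immaterial, since $f\mapsto f^{-1}$ reverses it. For Abelian $\mathfrak g$ this is the free model.

We call $\mathfrak g$ and $\mathfrak g'$ *dual* if $W(\mathfrak g)$ and $W(\mathfrak g')$ are PL T-dual. We call them *Manin dual* if the duality can be realized on a Manin supertriple. We also use two equivalence relations:

- $\mathfrak g\sim\mathfrak g'$ if a finite chain of dual pairs joins them. The classes of $\sim$ are the *hierarchies*.
- $\mathfrak g\approx\mathfrak g'$ if $\mathfrak g\oplus E\sim\mathfrak g'\oplus E'$ for some Abelian quadratic $E,E'$.

By (P1), the relation $\sim$ preserves the superdimension and the signature of the even part. Both relations respect orthogonal sums, because products of dual pairs are dual and $W(\mathfrak g)$ is itself a PL model on $\mathfrak g\oplus\bar{\mathfrak g}$.

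## 4 Conditions under which the PL $\sigma$-models are WZW models

In [1] a WZW model is recognized by solving a differential equation for its invariant one-forms. We use the following observation instead.

**Lemma 1.** *Suppose that a $\sigma$-model on $G$ has the metric of $W(\mathfrak g)$, and that all maps (3.2) solve its equations of motion. Then it is $W(\mathfrak g)$.*

*Proof.* Both equations have the form $\partial_+\partial_-\phi+\Gamma(\partial_+\phi,\partial_-\phi)=0$, where $\Gamma$ is the Levi-Civita connection with torsion $H$ added. The difference of the two connections therefore vanishes on $(\partial_+f,\partial_-f)$ for every map (3.2). At any point these two derivatives are arbitrary. So the connections agree, and hence so do the three-forms. ∎

Return to the data of section 2.2. Call a coisotropic subalgebra $\mathfrak p\subset\mathfrak a$ *admissible* if

$$\mathfrak i\subset\mathfrak p,\qquad \mathfrak a=\mathfrak p\dotplus\mathfrak n_1=\mathfrak p\dotplus\mathfrak n_2.\tag{4.1}$$

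Put $\mathfrak g_{\mathfrak p}=\mathfrak p/\mathfrak p^\perp$, and write $[\,\cdot\,]$ for the quotient map on both the algebra and the group. Since $\mathfrak p^\perp\subset\mathfrak i^\perp$, there is a natural map $\pi:\mathfrak g_{\mathfrak p}\to\mathfrak a/\mathfrak i^\perp$.

Let $\theta$ be an isometric automorphism of $\mathfrak g_{\mathfrak p}$ with $\pi\theta=\pi$, for example the identity. Define

$$\hat{\mathfrak k}=\{(\xi_1,\xi_2)\in\mathfrak p\times\mathfrak p:[\xi_2]=\theta[\xi_1]\}.$$

This subalgebra of $\mathfrak a\oplus\bar{\mathfrak a}$ is isotropic and has the superdimension of $\mathfrak a$, so it is Lagrangian. It lies in $\mathfrak c$ because $\pi\theta=\pi$, and therefore contains $\mathfrak c^\perp$. Thus

$$\mathfrak k(\mathfrak p,\theta)=\hat{\mathfrak k}/\mathfrak c^\perp$$

is a Lagrangian subalgebra of $\mathfrak d$.

**Theorem 1.** *For every admissible $\mathfrak p$, the subalgebra $\mathfrak k(\mathfrak p,\theta)$ is complementary to $\mathfrak d_\pm$, and its PL $\sigma$-model is $W(\mathfrak p/\mathfrak p^\perp)$. Consequently all the algebras $\mathfrak p/\mathfrak p^\perp$, with $\mathfrak p$ admissible, are dual to one another.*

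*Proof.* Capital letters denote the corresponding local supergroups, and $G=P/P^\perp$.

*The target.* By (4.1), each $(a_1,a_2)\in A\times A$ factorizes uniquely as $a_j=q_jn_j$, with $q_j\in P$ and $n_j\in N_j$. Set

$$\Phi(a_1,a_2)=[q_2]^{-1}\,\theta[q_1]\in G .$$

This map is right $N$-invariant, and its fibres in $P\times P$ are the left $\hat K$-orbits. Since $\mathfrak c$ is complementary to $\mathfrak n$, we obtain local diffeomorphisms

$$K\backslash D=\hat K\backslash C\cong\hat K\backslash(A\times A)/N\cong\hat K\backslash(P\times P)\cong G .$$

Their composite is induced by $\Phi|_C$.

*The metric.* By (2.3), an element $X\in\mathfrak d_+$ is represented by $(\xi_1,\xi_2)\in\mathfrak c$ with $\xi_1\in\mathfrak n_1^\perp$ and $\xi_2\in\mathfrak n_2$. Move a point of $C$ along the corresponding left-invariant vector field.

Then $q_2$ stays fixed, while $\eta=q_1^{-1}\dot q_1$ is the $\mathfrak p$-component of $\mathrm{Ad}_{n_1}\xi_1$ along $\mathfrak n_1$. The vector $\mathrm{Ad}_{n_1}\xi_1$ lies in $\mathfrak n_1^\perp$, and it differs from $\eta$ by an element of the isotropic space $\mathfrak n_1$. For two elements $X,X'$ this gives

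$$\langle\eta,\eta'\rangle=\langle\xi_1,\xi_1'\rangle=\langle X,X'\rangle .$$

The point $f=\Phi(a_1,a_2)$ moves with $f^{-1}\dot f=\theta[\eta]$. Hence $X\mapsto f^{-1}\dot f$ is an isometry from $\mathfrak d_+$ to $\mathfrak g_{\mathfrak p}$. It is bijective, since $\mathfrak d_+$ is non-degenerate and the superdimensions agree.

At the base point this shows that $\mathfrak k$ is complementary to $\mathfrak d_+$. Taking orthogonals shows that it is also complementary to $\mathfrak d_-$. By (P1), the metric of the model is the bi-invariant one.

*The solutions.* Write a solution of $W(\mathfrak g_{\mathfrak p})$ as $f=f_2(\sigma^-)^{-1}\theta(f_1(\sigma^+))$. Taking orthogonals in (4.1) gives $\mathfrak a=\mathfrak p^\perp\dotplus\mathfrak n_j^\perp$. So $\mathfrak p\cap\mathfrak n_j^\perp$ is a complement of $\mathfrak p^\perp$ in $\mathfrak p$.

By solving ordinary differential equations, we can therefore lift $f_1,f_2$ to curves $q_1(\sigma^+),q_2(\sigma^-)$ in $P$ with $q_j^{-1}dq_j\in\mathfrak n_j^\perp$. There is a unique $N$-valued function $n$ such that $c=(q_1,q_2)\,n$ lies in $C$. Then

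$$c^{-1}\partial_+c=\mathrm{Ad}_{n^{-1}}(q_1^{-1}\partial_+q_1,\,0)+n^{-1}\partial_+n\;\in\;\mathfrak c\cap(\mathfrak n_1^\perp\times\mathfrak n_2).$$

In the same way $c^{-1}\partial_-c\in\mathfrak c\cap(\mathfrak n_1\times\mathfrak n_2^\perp)$. Thus the image of $c$ in $D$ satisfies (3.1), and $\Phi(c)=f$. By (P2), $f$ solves the PL model, and Lemma 1 applies.

Finally, $\mathfrak d$ and $\mathfrak d_\pm$ do not depend on $\mathfrak p$, which gives the last assertion. ∎

For $\mathfrak i=\mathfrak n_j=0$ and $\mathfrak p=\mathfrak a$, the theorem gives self-dualities of the known type [8,9]. The new feature is that $\mathfrak p$ may vary.

## 5 Hierarchies of WZW models

### 5.1 Dual pairs of double extensions

Call an isometric automorphism *fixed-point-free* if it fixes no non-zero vector.

**Proposition 1.** *Let $\mathfrak m,\mathfrak e,\rho,b$ be as in section 2.1. Suppose that $\mathfrak m=\mathfrak m_1\dotplus\mathfrak m_2$, where the $\mathfrak m_j$ are subalgebras on which $b$ vanishes. Let $\mathfrak l,\mathfrak l'$ be subalgebras, each complementary to both $\mathfrak m_j$. Then $D_b(\mathfrak l;\mathfrak e)$ and $D_b(\mathfrak l';\mathfrak e)$ are dual.*

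*They are Manin dual if, in addition, $\mathfrak l\cap\mathfrak l'=0$ and $\mathfrak e$ has a fixed-point-free automorphism $\theta_0$ commuting with $\rho(\mathfrak l')$.*

*Proof.* Take $\mathfrak a=D_b(\mathfrak m;\mathfrak e)$, $\mathfrak i=\mathfrak m^*$ and $\mathfrak n_j=\mathfrak m_j$. The subalgebra $\mathfrak p=\mathfrak l\dotplus\mathfrak e\dotplus\mathfrak m^*$ is admissible. Its orthogonal is the annihilator of $\mathfrak l$ in $\mathfrak m^*$, so $\mathfrak p/\mathfrak p^\perp=D_b(\mathfrak l;\mathfrak e)$. The same holds for the subalgebra $\mathfrak p'$ built from $\mathfrak l'$, and Theorem 1 gives the duality.

For the second assertion, extend $\theta_0$ by the identity to an automorphism $\theta$ of $D_b(\mathfrak l';\mathfrak e)$. Consider an element of $\mathfrak k(\mathfrak p,1)\cap\mathfrak k(\mathfrak p',\theta)$, represented by $(x+v_1+\alpha_1,\;x+v_2+\alpha_2)$. Then:

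- $x\in\mathfrak l\cap\mathfrak l'$, so $x=0$;
- $v_2=v_1=\theta_0v_1$, so $v_1=v_2=0$;
- $\alpha_1-\alpha_2$ annihilates $\mathfrak l+\mathfrak l'=\mathfrak m$, so $\alpha_1=\alpha_2$.

The representative therefore lies in $\mathfrak c^\perp$. ∎

A *left-symmetric structure* on $\mathfrak l$ is a product $x\circ y$ such that $x\circ y-y\circ x=[x,y]$ and left multiplication is a representation. Such structures are known to give flat metrics on cotangent groups [20].

**Corollary 1.** *If $\mathfrak l$ has a left-symmetric structure, then $D(\mathfrak l;\mathfrak e)$ is dual to $\mathfrak e\oplus TV$, where $V$ is the Abelian algebra on the space $\mathfrak l$. They are Manin dual if $\mathfrak e$ has a fixed-point-free automorphism.*

*In particular, if $\mathfrak e$ is Abelian, then $D(\mathfrak l;\mathfrak e)$ is Manin dual to an Abelian algebra. In this case it is also Manin dual to itself.*

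*Proof.* Let $\mathfrak m=\mathfrak l\ltimes V$, where $\mathfrak l$ acts by left multiplication, and put $\rho(V)=0$. The subspaces $\mathfrak l_t=\{(x,tx):x\in\mathfrak l\}$, $t\in\mathbb R$, are subalgebras isomorphic to $\mathfrak l$. Together with $V$, they are pairwise complementary.

Apply Proposition 1 with $\mathfrak m_1=\mathfrak l_1$ and $\mathfrak m_2=\mathfrak l_{-1}$ to the pair $(\mathfrak l_0,V)$. For Abelian $\mathfrak e$ take $\theta_0=-1$, and use the pair $(\mathfrak l_0,\mathfrak l_2)$ for the self-duality. ∎

Associative products are left-symmetric. So the last part applies, for example, to the cotangent algebra $T\,\mathfrak{gl}(m|n,\mathbb R)$ for all $m,n$.

### 5.2 Solvable WZW models

**Theorem 2.** *Let $\mathfrak g$ be a solvable quadratic Lie superalgebra.*

*(a) The algebra $\mathfrak g\oplus\mathbb R^{1,1}$ lies in the hierarchy of an Abelian algebra.*

*(b) The algebra $\mathfrak g$ itself does so if it is an ordinary Lie algebra, or if its centre contains a non-zero even null vector.*

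*(c) If $\mathfrak g$ has an invertible even skew derivation that is diagonalizable over $\mathbb R$, then all steps in (a) and (b) can be taken on Manin supertriples.*

*Proof.* A non-zero solvable quadratic $\mathfrak h$ has non-zero centre $[\mathfrak h,\mathfrak h]^\perp$. Choose a homogeneous central $z\ne0$. If $\langle z,z\rangle\neq0$, then $\mathfrak h=z^\perp\oplus\mathbb Rz$, and we continue with $z^\perp$. Otherwise put $\mathfrak h_z=z^\perp/\mathbb Rz$. This algebra is solvable and has smaller dimension.

*Even $z$.* Choose an even null $u$ with $\langle u,z\rangle=1$. By (2.1), $\mathfrak h\cong D(\mathbb Ru;\mathfrak h_z)$. Corollary 1, with the zero product on $\mathbb Ru$, gives

$$\mathfrak h\sim\mathfrak h_z\oplus\mathbb R^{1,1}.\tag{5.1}$$

*Odd $z$.* The even map $\delta\xi=\langle\xi,z\rangle z$ is skew, because the form is antisymmetric on odd elements. It is a derivation, because it kills $[\mathfrak h,\mathfrak h]$ and has central image. Form

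$$\mathfrak h'=D(\mathbb Rt;\mathfrak h)=\mathbb Rt\dotplus\mathfrak h\dotplus\mathbb Rs,\qquad\rho(t)=\delta,\quad\langle t,s\rangle=1 .$$

Corollary 1 gives $\mathfrak h'\sim\mathfrak h\oplus\mathbb R^{1,1}$.

We now decompose $\mathfrak h'$ in a second way. The element $z$ is central in $\mathfrak h'$, and $[t,\mathfrak h']\subset\mathbb Rz$. So $\mathfrak j=\mathrm{span}(z,t)$ is an isotropic ideal. We have $\mathfrak j^\perp=\mathbb Rt\dotplus(z^\perp\cap\mathfrak h)$, and hence $\mathfrak j^\perp/\mathfrak j\cong\mathfrak h_z$.

Choose an odd $u\in\mathfrak h$ with $\langle u,z\rangle=1$, and put

$$u'=[u,u]_{\mathfrak h'}=[u,u]_{\mathfrak h}-s .$$

The Jacobi identity gives $[u,u']=0$, and then $\langle u',u'\rangle=\langle u,[u,u']\rangle=0$. Thus $\mathfrak l=\mathrm{span}(u,u')$ is an isotropic subalgebra. It pairs non-degenerately with $\mathfrak j$, since $\langle u',t\rangle=-1$.

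By (2.1), $\mathfrak h'\cong D(\mathfrak l;\mathfrak h_z)$. The algebra $\mathfrak l$ is two-step nilpotent, so $x\circ y=\frac12[x,y]$ is left-symmetric. A second use of Corollary 1 gives

$$\mathfrak h\oplus\mathbb R^{1,1}\sim\mathfrak h'\sim\mathfrak h_z\oplus\mathbb R^{1,1}\oplus\mathbb R^{0|2}.\tag{5.2}$$

The plane $\mathbb R^{1,1}$ is returned at the end of (5.2), so it can be reused. Induction on the dimension proves (a).

For ordinary Lie algebras, (5.2) is never needed. If the centre contains an even null vector, a first step (5.1) supplies the plane. This proves (b).

For (c), let $\Delta$ be the given derivation. At every stage choose $z$ to be an eigenvector of $\Delta$. Its eigenvalue is non-zero, so $z$ is null, and $\Delta$ descends to $\mathfrak h_z$. In each use of Corollary 1, include the accumulated Abelian summands in $\mathfrak e$. Then $\mathfrak e$ has a fixed-point-free automorphism, equal to $-1$ on these summands and to $e^\Delta$ on the rest. ∎

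Abelian quadratic algebras are classified by superdimension and signature. Hence *all solvable bosonic WZW models of a given signature form part of one hierarchy*. The same holds for solvable supergroups of given superdimension and signature, after adding $\mathbb R^{1,1}$.

Part (c) applies to $T\mathfrak m$ for every positively graded $\mathfrak m$, so it covers arbitrarily high nilpotency class.

### 5.3 Superdimension $(2|2)$ and an infinite hierarchy

For an Abelian quadratic $U$ and an even skew operator $J$ on it, let $\mathfrak g_J=D(\mathbb R;U)$ with $\rho(1)=J$.

The non-Abelian quadratic Lie superalgebras of superdimension $(2|2)$ are $\mathfrak{gl}(1|1)$, $(\mathscr C^3+\mathscr A)$ and $(\mathscr C^5_0+\mathscr A)$ [15]. Each has a non-zero even central element in its derived algebra, and such an element is null. By (2.1), each is therefore of the form $\mathfrak g_J$ with $U=\mathbb R^{0|2}$. The operator $J\in\mathfrak{sp}(2,\mathbb R)$ is hyperbolic, nilpotent and elliptic, respectively.

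**Corollary 2.** *(a) The $GL(1|1)$, $(C^3+A)$ and $(C_0^5+A)$ WZW models are each self-dual, and dual to the free model, on Manin supertriples. In particular they lie in one hierarchy.*

*(b) If $J$ and $J'$ commute, then $\mathfrak g_J$ and $\mathfrak g_{J'}$ are Manin dual. There is an infinite chain of pairwise non-isomorphic algebras in which consecutive members are Manin dual.*

*Proof.* Part (a) is a case of Corollary 1.

For (b), let $\mathfrak m=\mathrm{span}(e_1,e_2)$ be Abelian, with $\rho(e_1)=J$ and $\rho(e_2)=J'$. Apply Proposition 1 with

$$\mathfrak m_1=\mathbb R(e_1-e_2),\quad\mathfrak m_2=\mathbb R(e_1+e_2),\quad\mathfrak l=\mathbb Re_1,\quad\mathfrak l'=\mathbb Re_2,\quad\theta_0=-1 .$$

For the chain, take $U=\mathbb R^{0|4}$ and $J_r=\mathrm{diag}(1,r,-1,-r)$ in a symplectic basis, with $r=1,2,\dots$. In $\mathfrak g_{J_r}$ the non-zero eigenvalues of $\mathrm{ad}\,x$, for even non-central $x$, are proportional to $\pm1,\pm r$. These algebras are therefore pairwise non-isomorphic. ∎

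Part (a) recovers the self-duality of [1], on a different Manin supertriple, and extends it to every WZW model of this superdimension. It also applies to $(C_0^5+A)$, for which no super PL symmetry was found in [15]. There is no conflict, since [15] tests only the action of that supergroup on itself.

### 5.4 Non-solvable WZW models

A second use of Theorem 1 removes much larger parts of an algebra, at the cost of auxiliary cotangent factors.

**Proposition 2.** *Let $\mathfrak g=\mathfrak q\dotplus\mathfrak u$ be quadratic, where $\mathfrak q$ is a coisotropic subalgebra and $\mathfrak u$ is a subalgebra. Let $b$ be minus the restriction of the form to $\mathfrak u$. Then*

$$\mathfrak g\oplus T_{2b}\mathfrak u\quad\text{is dual to}\quad\mathfrak q/\mathfrak q^\perp\oplus T_b\mathfrak u\oplus T_b\mathfrak u .\tag{5.3}$$

*Proof.* Take $\mathfrak a=\mathfrak g\oplus T_b\mathfrak u\oplus T_b\mathfrak u$ and $\mathfrak i=\mathfrak u^*\times\mathfrak u^*$. Put

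$$\mathfrak n_1=\{(x,x,0):x\in\mathfrak u\},\qquad\mathfrak n_2=\{(x,0,x):x\in\mathfrak u\}.$$

These subalgebras are isotropic by the choice of $b$, and (2.2) holds. The subalgebras

$$\mathfrak p=\mathfrak g\dotplus\{(0,x,x):x\in\mathfrak u\}\dotplus\mathfrak i,\qquad\mathfrak p'=\mathfrak q\times T_b\mathfrak u\times T_b\mathfrak u$$

contain $\mathfrak i$ and are complementary to both $\mathfrak n_j$. Their orthogonals are $\{(0,\alpha,-\alpha):\alpha\in\mathfrak u^*\}$ and $\mathfrak q^\perp$. So both are admissible, and their quotients are the two sides of (5.3). ∎

**Corollary 3.** *Let $\Delta$ be an even skew derivation of a quadratic Lie superalgebra $\mathfrak g$, diagonalizable over $\mathbb R$. Then $\mathfrak g\approx\ker\Delta$.*

*Proof.* The eigenspaces $\mathfrak g^\lambda$ and $\mathfrak g^\mu$ are orthogonal unless $\lambda+\mu=0$. Take $\mathfrak q=\mathfrak g^{\ge0}$ and $\mathfrak u=\mathfrak g^{<0}$. Then $\mathfrak q/\mathfrak q^\perp=\ker\Delta$ and $b=0$. Since $\mathfrak u$ is nilpotent, Theorem 2 gives $T\mathfrak u\approx0$. Now use (5.3). ∎

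For instance, a regular diagonal element shows that $\mathfrak{gl}(m|n,\mathbb R)$, $\mathfrak{psl}(n|n,\mathbb R)$ and the split form of $\mathfrak{osp}(m|2n)$ are all $\approx0$. For $\mathfrak{sl}(2,\mathbb R)$, the single duality (5.3) already relates $W(\mathfrak{sl}(2,\mathbb R)\oplus\mathbb R^{1,1})$ to five free bosons.

To treat all Lie algebras we must also remove cotangent factors of simple algebras. We use the following standard fact [21, Ch. VI]. Let $h$ be a generic element of a maximal split Abelian subspace of a real semisimple $\mathfrak s$. Then $\mathrm{ad}\,h$ is diagonalizable over $\mathbb R$, and its kernel $\mathfrak s^h$ is the direct sum of an Abelian algebra and a compact semisimple algebra. The latter is the *anisotropic kernel* of $\mathfrak s$. It vanishes exactly when $\mathfrak s$ is quasi-split, in particular when $\mathfrak s$ is split or complex.

**Lemma 2.** *For every real simple Lie algebra $\mathfrak s$ and every invariant symmetric form $b$ on it, $T_b\mathfrak s\approx0$.*

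*Proof.* Corollary 3 with $\Delta=\mathrm{ad}\,h$ gives $T_b\mathfrak s\approx T_b\mathfrak s^h$. An invariant form does not couple a simple summand to the other summands. So we may assume that $\mathfrak s$ is compact simple and $b=\beta\kappa$, with $\kappa$ the Killing form.

Regard $\mathfrak m=\mathfrak s\otimes\mathbb C$ as a real Lie algebra, and extend $b$ to it as $\beta\,\mathrm{Re}\,\kappa$, using the complex Killing form. For a Borel subalgebra $\mathfrak b$ and an angle $\varphi$, put

$$\mathfrak r(\mathfrak b,\varphi)=\{x\in\mathfrak b:\ \text{all eigenvalues of }\mathrm{ad}\,x\text{ lie in }e^{i\varphi}\mathbb R\}.$$

This is $[\mathfrak b,\mathfrak b]$ plus $e^{i\varphi}$ times the real span of the coroots. It is therefore a solvable real subalgebra of half the dimension of $\mathfrak m$. On it $\kappa$ takes values in $e^{2i\varphi}\mathbb R$.

The Borel subalgebras opposite to a given one form an open dense set, so we can choose three pairwise opposite ones. Set

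$$\mathfrak m_1=\mathfrak r(\mathfrak b_1,\tfrac\pi4),\quad\mathfrak m_2=\mathfrak r(\mathfrak b_2,-\tfrac\pi4),\quad\mathfrak l=\mathfrak s,\quad\mathfrak l'=\mathfrak r(\mathfrak b_3,0).$$

The form $b$ vanishes on $\mathfrak m_1$ and $\mathfrak m_2$.

An element common to two of these four subalgebras is semisimple, because it lies in $\mathfrak s$ or in a Cartan subalgebra $\mathfrak b_i\cap\mathfrak b_j$. Its eigenvalues lie on two different real lines, the line for $\mathfrak s$ being $i\mathbb R$. Hence it is zero, and the four subalgebras are pairwise complementary.

Proposition 1 with $\mathfrak e=0$ shows that $T_b\mathfrak s$ is Manin dual to the solvable algebra $T_b\mathfrak l'$. Theorem 2 completes the proof. ∎

**Theorem 3.** *Let $\mathfrak g$ be any real quadratic Lie algebra, and let $\mathfrak s_0$ be its largest semisimple ideal. Let $\mathfrak g_{\rm an}$ be the anisotropic kernel of $\mathfrak s_0$, with the restricted form. Then*

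$$\mathfrak g\approx\mathfrak g_{\rm an}.$$

*In particular, if $\mathfrak s_0$ is zero or quasi-split, then $W(\mathfrak g)$ times sufficiently many free bosons lies in the hierarchy of the free model.*

*Proof.* The radical of the form on $\mathfrak s_0$ is an Abelian ideal, so it vanishes. Thus $\mathfrak g=\mathfrak s_0\oplus\mathfrak g'$, where $\mathfrak g'$ has no simple ideal. Corollary 3 gives $\mathfrak s_0\approx\mathfrak s_0^h\approx\mathfrak g_{\rm an}$. It remains to show, by induction on the dimension, that a quadratic $\mathfrak g'$ without simple ideals is $\approx0$.

First we check that this hypothesis passes to $\mathfrak q/\mathfrak q^\perp$ for any coisotropic ideal $\mathfrak q$. Suppose that the quotient had a simple ideal $\mathfrak s_1$. Derivations preserve perfect ideals, so the preimage of $\mathfrak s_1$ in $\mathfrak q$ would be an ideal of $\mathfrak g'$. This preimage is a central extension of $\mathfrak s_1$, since $[\mathfrak q,\mathfrak q^\perp]=0$. By Levi's theorem its derived algebra would be a simple ideal of $\mathfrak g'$, a contradiction.

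If $\mathfrak g'$ has a central element $z\neq0$, we either split off $\mathbb Rz$ or apply (5.1), whose proof does not use solvability. The induction hypothesis then applies.

Otherwise $\mathfrak g'$ is perfect. If it is non-zero, Levi's theorem gives $\mathfrak g'=\mathfrak q\dotplus\mathfrak s$, with $\mathfrak q$ an ideal and $\mathfrak s$ a simple subalgebra. The ideal $\mathfrak q^\perp\cong(\mathfrak g'/\mathfrak q)^*$ is an irreducible $\mathfrak g'$-module, so either $\mathfrak q\cap\mathfrak q^\perp=0$ or $\mathfrak q^\perp\subset\mathfrak q$. In the first case $\mathfrak q^\perp\cong\mathfrak s$ would be a simple ideal.

Hence $\mathfrak q$ is coisotropic. Proposition 2 with $\mathfrak u=\mathfrak s$ and Lemma 2 give $\mathfrak g'\approx\mathfrak q/\mathfrak q^\perp$. The latter is $\approx0$ by induction. ∎

## 6 Summary and concluding remarks

Theorem 1 produces doubles whose PL $\sigma$-models are WZW models on different reductions of one quadratic Lie superalgebra. It places the $(C^3+A)$ hierarchy of [1] inside a hierarchy containing the free, $GL(1|1)$ and $(C_0^5+A)$ models, with all links on Manin supertriples. More generally, it reduces every solvable WZW model to free fields, with at most two extra bosons. With enough extra bosons, it reduces every bosonic WZW model to free fields times a compact model.

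These statements concern the local metric, the three-form and the classical dynamics. We have not followed the dilaton or global identifications. The Lagrangian subalgebras need not be unimodular, so the dual dilaton need not be constant, as the $SL(2,\mathbb R)$ results of [14] illustrate.

Three questions are left open. We do not know whether every chain in Theorems 2 and 3 can be realized on Manin supertriples alone. We do not know whether the two extra bosons in Theorem 2(a) are ever necessary. Finally, we have not determined which compact factors can be related by PL dualities outside the construction of Theorem 1.

## A The dual pair in the simplest case

We write out the double of Corollary 2(b). It is spanned by $e_1,e_2$, central elements $z_1,z_2$, and $w^\pm=(w,\pm w)$ for $w\in U$. The non-zero pairings are $\langle e_i,z_j\rangle=\delta_{ij}$ and $\langle w^+,v^-\rangle=2\langle w,v\rangle$. The non-zero brackets are

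$$[e_1,w^\pm]=(Jw)^\pm,\qquad[e_2,w^\pm]=(J'w)^\pm,$$

$$[w^+,v^-]=2\langle Jw,v\rangle z_1+2\langle J'w,v\rangle z_2 .$$

The Manin supertriple and the splitting are

$$\mathfrak k=\mathrm{span}(e_1,z_2,w^+),\qquad\mathfrak k'=\mathrm{span}(e_2,z_1,w^-),$$

$$\mathfrak d_\pm=\mathrm{span}(e_1\pm e_2,\;z_1\pm z_2,\;w^+\pm w^-).$$

For $J'=0$ the algebra $\mathfrak k'$ is Abelian, so the duality is an ordinary non-Abelian T-duality and can be checked directly. In $\mathfrak k$ put $u=e_1/2$ and $z=z_2$, and identify $w$ with $w^+/2$. Then $[u,w]=\frac12Jw$.

The model on $K$ has no $B$-field. Its left-invariant metric $(\,,)$ satisfies $(u,z)=1$ and $(u,u)=(z,z)=0$, and it agrees with the given form on the orthogonal summand $U$. In the parametrization $e^we^{yu}e^{xz}$ it is the flat metric $2\,dx\,dy+\langle dw,dw\rangle$.

To dualize, start from

$$\mathcal L=(A_+,A_-)+\big(\chi,\;\partial_+A_--\partial_-A_++[A_+,A_-]\big),$$

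with $A=au+\gamma z+\alpha$ and $\chi=yu+xz+w$, where $\alpha$ and $w$ take values in $U$. Varying $\gamma_\mp$ gives $a_\pm=\pm\partial_\pm y$. Eliminating $\alpha_\pm$ then leaves

$$\tilde{\mathcal L}=\partial_+x\,\partial_-y+\partial_+y\,\partial_-x+\big\langle\partial_+w+\tfrac12\partial_+y\,Jw,\;\partial_-w-\tfrac12\partial_-y\,Jw\big\rangle .$$

After the substitution $w\to e^{yJ/2}w$ this becomes

$$\tilde{\mathcal L}=\partial_+x\,\partial_-y+\partial_+y\,\partial_-x+\langle\partial_+w,\partial_-w\rangle+\partial_+y\,\langle Jw,\partial_-w\rangle .$$

This is the Lagrangian of $W(\mathfrak g_J)$, as Theorem 1 predicts. For nilpotent $J\neq0$ on $\mathbb R^{0|2}$ it has the form of the $(C^3+A)$ Lagrangian of [1].
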